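# Rigorous phase boundaries and critical scaling of the two-dimensional dipolar XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg atom arrays realize the spin-1/2 XY model with $1/r^3$ exchange, whose phase diagram is known mainly from simulations and spin-wave theory. We establish its main features by exact inequalities. For the square-lattice ferromagnet we enclose the phase boundary in the plane of temperature and staggered field, with $1.829\le T_c/J\le2.14$ and $3.71\le\delta_c/J\le4.44$. At zero field, an entropy per particle below $0.54$ guarantees long-range order, which covers the value $S/N\approx0.5$ inferred for the experiment. We prove $\eta=1$ along the entire boundary of the paramagnet, including the quantum critical point. For the antiferromagnet we exclude in-plane order at every $T>0$, on any planar array and in any longitudinal field. The Mermin-Wagner theorem does not cover this case.

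## I. Introduction

Slowly decaying interactions can stabilize order that is forbidden in short-range systems. Resonant exchange between Rydberg atoms provides a clean example, and has been studied on square [1] and kagome [2] arrays. The Hamiltonian is

$$H=-J\sum_{(i,j)}v_{ij}\left(S^x_iS^x_j+S^y_iS^y_j\right)+\sum_i\delta_iS^z_i,\qquad v_{ij}=r_{ij}^{-3},\tag{1}$$

where the first sum runs over pairs. On the square lattice, $\delta_i=\pm\delta$ is staggered.

The reference results for this model are those of Sbierski et al. [3], which remain the benchmark in recent work [4]. For the ferromagnet (FM), their quantum Monte Carlo (QMC) simulations give $T_c/J=1.923(1)$, $\delta_c/J=4.03(2)$ and a critical entropy $S_c/N=0.585(15)$. These values rest on finite-size scaling with the exponents $\eta=\nu=1$ and $z=1/2$ taken from field theory. For the antiferromagnet (AFM), they used a truncated renormalization group at $\delta=0$ and $T\ge0.5|J|$. The absence of AFM order at lower $T>0$ rests on a spin-wave argument [5].

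Existing theorems leave much of this picture open. The Mermin-Wagner theorem [6] and Bruno's extension [7] exclude order for monotonic couplings $r^{-\alpha}$ of either sign only if $\alpha\ge4$. For classical spins with long-range AFM couplings, Biskup and Crawford excluded a uniform magnetization [8], but not a staggered one. Infrared bounds yield order at low temperature [9–11], also for long-range couplings [10] and for the nearest-neighbor model in a staggered field [12]; see Ref. [13] for a review. We know of no explicit enclosure of the phase boundary of Eq. (1), and of no proof of the value of any of its critical exponents.

Here we prove such an enclosure, an entropy criterion for order, the exponent $\eta=1$, and the absence of AFM order. Our intervals are wider than the QMC error bars, but they hold in the thermodynamic limit without any scaling assumption. The AFM result covers temperatures, fields and geometries beyond the reach of Ref. [3].

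Section II treats the FM and Sec. III the AFM. Section IV concludes, and the appendices contain the proofs.

## II. Ferromagnetic interactions ($J>0$)

We use a torus of $N=L^2$ sites, with $L$ even and $v_{ij}$ summed over periodic images. The case $T=0$ means $\beta\to\infty$ at fixed $L$. Define

$$C^{xx}_{ij}=\langle S^x_iS^x_j\rangle,\qquad\chi_{ij}=\int_0^\beta\langle S^x_i(\tau)S^x_j\rangle\,d\tau .$$

Both are translation invariant, because a unit shift combined with a spin rotation by $\pi$ about $x$ is a symmetry. Their Fourier transforms are $g(q)$ and $\hat\chi(q)$.

The in-plane magnetization squared is $m_\perp^2=4g(0)/N$, and the uniform susceptibility is $X_L=\hat\chi(0)$. We call the system *ordered* if $\liminf_Lm_\perp^2>0$, and *paramagnetic* if $X=\limsup_LX_L<\infty$. The two cases exclude each other (App. D).

We need the lattice sums $Z(s)=\sum_{n\in\mathbb Z^2\setminus0}|n|^{-s}=4\zeta(s/2)\beta_D(s/2)$, where $\beta_D$ is the Dirichlet beta function:

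$$Z(1)=-3.900265,\quad Z(3)=9.033622,\quad Z(5)=5.090258,\quad Z(6)=4.658914 .$$

The first value is defined by analytic continuation. Let $\varepsilon_q=\sum_{r\ne0}e^{iq\cdot r}/r^3$ and $E_q=\varepsilon_0-\varepsilon_q$, so that $\varepsilon_0=Z(3)$.

Our first tool is the infrared bound (App. A), together with an estimate of its integral (App. B):

$$\hat\chi(q)\le\frac1{JE_q}\quad(q\ne0),\qquad\int\frac{d^2q}{(2\pi)^2}\frac1{E_q}<W\equiv0.128 .\tag{2}$$

The second tool is a set of inequalities of Simon-Lieb type [14]. They hold for any coupling matrix $\mathcal J$ with nonnegative entries, in place of $Jv$, and any fields $\delta_i$. One has $\chi_{ij}\ge0$ and

$$\chi_{ij}\le(\chi'+\chi'\mathcal J''\chi)_{ij}\qquad\text{if }\mathcal J=\mathcal J'+\mathcal J''\text{ with }\mathcal J'_{kl},\mathcal J''_{kl}\ge0,\tag{3}$$

$$\chi_{ij}\le(\chi\,\mathcal J^{\partial\Lambda}\chi)_{ij}\qquad\text{if }i\in\Lambda,\ j\notin\Lambda,\tag{4}$$

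$$C^{xx}_{ij}\le\tfrac14(\mathcal J\chi)_{ij}\qquad\text{if }i\ne j\text{ and all fields vanish}.\tag{5}$$

Here $\chi'$ belongs to the system with couplings $\mathcal J'$, and $\mathcal J^{\partial\Lambda}$ keeps only the couplings between a set $\Lambda$ and its complement.

A Simon-Lieb inequality for the quantum XY model was recently proved by switching paths in a dimer representation [15]; a related representation appears in Ref. [16]. We claim no novelty for this method. Appendix C derives the forms we need.

To state the phase diagram, set $J=1$. For $T<1/(4W)$, let $\Delta>0$ solve $\tanh x=2W\Delta$ with $x=\beta\Delta/2$. Put $\kappa=\varepsilon_0W-1$, $D=Z(6)/4$, and

$$A=\frac\Delta4\Big(\coth x+\frac x{\sinh^2x}\Big),\qquad B=\frac1{4\Delta}\Big(\coth x-\frac x{\sinh^2x}\Big),$$

$$\delta_-(T)=\sqrt{\frac{\varepsilon_0}W}\;\frac{W\Delta^2-\kappa A-DB}\Delta .\tag{6}$$

Let $X_0=\tanh(\beta\delta/2)/(2\delta)$ be the susceptibility of a free spin.

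**Theorem 1 (phase diagram).**

(a) The system is ordered for $0\le\delta<\delta_-(T)$. At $\delta=0$ it is ordered for all $T\le1.829$.

(b) It is paramagnetic whenever $\varepsilon_0X_0<1$. It is also paramagnetic for $\delta=0$, $T\ge2.14$, and for $T=0$, $\delta\ge4.44$.

(c) At $\delta=0$, it is ordered at every temperature at which $\limsup_LS/N<0.54$.

The proof is in App. D. The condition $\varepsilon_0X_0=1$ is the mean-field phase boundary [4], which is therefore an exact outer bound. For the inner bound, $x=1,2,\infty$ give $(T,\delta_-)\approx(1.49,2.37)$, $(0.94,3.51)$ and $(0,3.712)$.

Any transition on the two axes thus lies in the following intervals.

| Quantity | Proved here | QMC [3] |
|---|---|---|
| $T_c/J$ at $\delta=0$ | $[1.829,\ 2.14]$ | $1.923(1)$ |
| $\delta_c/J$ at $T=0$ | $[3.71,\ 4.44]$ | $4.03(2)$ |
| $S_c/N$ at $\delta=0$ | $\ge0.54$ | $0.585(15)$ |

The lower bounds lie within 5% to 8% of the simulated values. Reference [3] assigns $S/N=0.50(2)$ to the late-time state of the experiment [1]. By part (c), an infinite equilibrium system with this entropy is ordered.

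We now turn to critical behavior. Fix $(T,\delta)\neq(0,0)$ and increase $J$, which traces a ray towards the origin of the $(T/J,\delta/J)$ plane. Let $J_c=\inf\{J:X=\infty\}$. By Theorem 1, $0<J_c<\infty$.

For $J<J_c$, take $L\to\infty$ along any sequence on which $X_L\to X$ and the correlations converge. For a block of $R\times R$ sites, define

$$X(R)=R^{-2}\sum_{i,j\in\text{block}}\chi_{ij}.$$

The exponent $\eta$ is defined by $X(R)=R^{2-\eta+o(1)}$ at criticality.

**Theorem 2 (critical scaling).** There are absolute constants $c>0$ and $R_0$ such that, for all $T\ge0$, $\delta\ge0$, $J<J_c$ and $R\ge R_0$,

$$c\,\min\Big\{X,\frac R{J\ln R}\Big\}\le X(R)\le\min\Big\{X,\frac RJ\Big\},\qquad X\ge\frac1{\varepsilon_0(J_c-J)} .\tag{7}$$

The proof is in App. E. It follows the strategy, known for Ising models [14,17], of playing an infrared bound against a Simon-Lieb inequality.

As $J\uparrow J_c$, the susceptibility diverges and every limit of $X(R)$ obeys

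$$\frac{cR}{\ln R}\le J_cX(R)\le R .$$

Hence **$\eta=1$ on every ray**, including the ray $T=0$ through the quantum critical point. At $T>0$ the magnetization squared of a block is $4TX(R)/R^2+O(R^{-2})$, by Eq. (D1) below. It therefore scales as $R^{-1+o(1)}$, which is the power used in Ref. [3] to locate $T_c$.

Equation (7) also controls the correlation length $\xi$, defined as the smallest $R\ge R_0$ with $X(R)\ge cX$. Near $J_c$, it lies between constant multiples of $JX$ and $JX\ln(JX)$. Thus $\nu=\gamma\ge1$ whenever these exponents exist.

## III. Antiferromagnetic interactions ($J<0$)

On the AFM side no lattice structure is needed. Take any $N\ge2$ points in the plane with mutual distances at least 1, and open boundaries. The last term of Eq. (1) may be replaced by any real function of the $S^z_i$. This allows for vacancies, positional disorder, local light shifts and van der Waals interactions. Let $\Gamma_{ij}=\langle S^+_iS^-_j\rangle$.

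**Theorem 3 (absence of order).** There is an absolute constant $C$ such that, for $J<0$, $T>0$ and all complex $a_j$ with $|a_j|\le1$,

$$\frac1{N^2}\sum_{i,j}a_i\bar a_j\Gamma_{ij}\le C\sqrt{\frac{1+\beta|J|}{\ln N}} .\tag{8}$$

The same bound holds in each sector of fixed total $S^z$. Moreover, the largest eigenvalue of $\Gamma$ is $o(N)$.

The choice of $a_j$ covers Néel, stripe, $120^\circ$, incommensurate and aperiodic patterns. The statement about sectors matters for experiments, where the distribution of total $S^z$ need not be thermal [3].

The usual Mermin-Wagner argument estimates the cost of a spin twist with wave vector $k$ by $\sum_rv(r)(1-\cos k\cdot r)$. For dipolar couplings this is of order $|k|$, which is too large. We use the sign of $J$ to reduce the cost to order $k^2$. Positivity in Fourier space has been used in a related way for the two-dimensional electron crystal [18].

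Consider the smoothed coupling

$$\tilde v(r)=(1+r^2)^{-3/2}=\int\frac{d^2q}{2\pi}\,e^{-|q|}e^{iq\cdot r}.\tag{9}$$

Since $|q\pm k|\ge|q|\pm k\cdot q/|q|$, we have

$$e^{-|q+k|}+e^{-|q-k|}\le2e^{-|q|}\cosh|k| .$$

The function $\tilde v(r)(\cosh|k|-\cos k\cdot r)$ therefore has a nonnegative Fourier transform. As $\Gamma$ is positive semidefinite,

$$-\sum_{i,j}\tilde v_{ij}(1-\cos k\cdot r_{ij})\Gamma_{ij}\le(\cosh|k|-1)\sum_{i,j}\tilde v_{ij}\Gamma_{ij}.\tag{10}$$

Now use $|\Gamma_{ij}|\le1$ and the minimum spacing of the sites. For $|k|\le1$, the right side is at most a constant times $k^2N$. The remainder $0\le v-\tilde v\le\frac32r^{-5}$ has a bounded second moment, so it also contributes at most a constant times $k^2N$.

The generator of the twist, $Q=\sum_je^{ik\cdot r_j}S^z_j$, commutes with all longitudinal terms. Hence

$$\langle[Q^\dagger,[H,Q]]\rangle=-|J|\sum_{i\ne j}v_{ij}(1-\cos k\cdot r_{ij})\Gamma_{ij}\le C_1|J|k^2N\qquad(|k|\le1),\tag{11}$$

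with an absolute constant $C_1$. This is the estimate one would have for short-range couplings. Appendix F deduces Theorem 3 from it.

## IV. Conclusion

The sign of the dipolar exchange decides whether the two-dimensional XY model orders at positive temperature. The ferromagnet orders throughout an explicit region close to the simulated one, and at zero field it does so whenever $S/N<0.54$. Its anomalous dimension is $\eta=1$ at both the thermal and the quantum transition. The antiferromagnet has no in-plane order at $T>0$ in any planar geometry.

Several expectations remain unproved. We have not shown that each ray contains only one transition, that $\nu\le1$, or that $z=1/2$. For the AFM, our result leaves open a Kosterlitz-Thouless phase and order in the ground state.

## Appendix A: Infrared bound

We follow Refs. [9,10,12] and set $J=1$. Cut the torus into two halves by a mirror plane between two columns (or rows). Label the sites of one half by $(a,y)$, where $a$ is the distance to the plane. For $x>0$,

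$$(x^2+y^2)^{-3/2}=\frac1\pi\int dk\int_{|k|}^\infty ds\,\sqrt{s^2-k^2}\;e^{-sx+iky}.$$

Consider the coupling between $(a,y)$ and the mirror image of $(a',y')$. Summing over periodic images restricts $k$ to multiples of $2\pi/L$, and replaces $e^{-sx}$ by

$$\frac{e^{-s(a+a')}+e^{-s(L-a-a')}}{1-e^{-sL}} .$$

This coupling is therefore a positive semidefinite kernel.

For real $h_i$, let $\mathcal Z(h)=\mathrm{Tr}\,e^{-\beta H(h)}$ with

$$H(h)=\tfrac12\sum_{(i,j)}v_{ij}\big[(S^x_i-h_i-S^x_j+h_j)^2+(S^y_i-S^y_j)^2\big]+\sum_i\delta_iS^z_i .$$

Then $H(0)-H$ is a constant. Choose a basis in which $S^x$ and $S^y$ are real and $S^z$ is imaginary. Reflection exchanges the sublattices and complex conjugation reverses $S^z$, so their product preserves the staggered field.

We use the trace inequality of Refs. [9,10,13], in which a bar denotes entrywise conjugation:

$$\big|\mathrm{Tr}\,e^{P\otimes1+1\otimes\bar P'+\sum_\ell U_\ell\otimes\bar U'_\ell}\big|^2\le\mathrm{Tr}\,e^{P\otimes1+1\otimes\bar P+\sum_\ell U_\ell\otimes\bar U_\ell}\;\,\mathrm{Tr}\,e^{P'\otimes1+1\otimes\bar P'+\sum_\ell U'_\ell\otimes\bar U'_\ell}.$$

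After diagonalizing the kernel, it gives $\mathcal Z(h)^2\le\mathcal Z(h^+)\mathcal Z(h^-)$. Here $h^\pm$ are obtained by reflecting $h$ from either half.

The function $\mathcal Z(h)$ attains its maximum, since it depends only on differences of the $h_i$ and vanishes when they diverge. Take a maximizer with the fewest nearest-neighbor pairs having $h_i\ne h_j$. If there is such a pair, reflect through it. Both $h^\pm$ are then maximizers, and one has fewer such pairs, a contradiction.

Thus $\mathcal Z(h)\le\mathcal Z(0)$. Expanding to second order in $h$ gives $E_q^2\hat\chi(q)\le E_q$.

## Appendix B: Lattice integral

**Monotonicity.** The function $r^{-3}$ is a positive mixture of Gaussians. The lattice Fourier transform of each Gaussian is a product of two theta functions, which are positive and decreasing on $[0,\pi]$ by Jacobi's product formula. Hence $E_q$ increases with $|q_x|$ and $|q_y|$, and

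$$E_q\le E_{(\pi,\pi)}=(2-2^{-1/2})\varepsilon_0<11.68,\qquad\varepsilon_q>-3 .$$

**Expansion.** Write $q/2\pi$ as a complex number $p=\rho e^{i\theta}$, and let $n$ run over the Gaussian integers. Epstein's functional equation [19] gives $\varepsilon_q=-4\pi^2\sum_n|n+p|^\lambda$, continued analytically to $\lambda=1$.

For $n\ne0$, expand $|1+p/n|^\lambda$ binomially in $p^j\bar p^k$. The symmetry $n\to in$ removes all terms unless $4$ divides $j-k$. The terms with $j+k\ge4$ converge absolutely at $\lambda=1$. With $c_j=\binom{1/2}j$ and $b=-Z(1)/4=0.975066$, we obtain

$$F\equiv\frac{E_q}{4\pi^2}=\rho-b\rho^2+\sum_{\substack{j+k\ge4\\4\mid j-k}}c_jc_k\,p^j\bar p^k\sum_{n\ne0}\frac{|n|}{n^j\bar n^k}.$$

Let $\rho\le1/2$. Split $F=F_0+F_1$ into the terms with $j=k$, including $\rho-b\rho^2$, and those with $j\ne k$.

The terms with $j=k\ge2$ are $c_j^2Z(2j-1)\rho^{2j}$. The first is $Z(3)\rho^4/64$, and the others sum to at most $Z(5)\rho^4/768$. Therefore

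$$0.141\rho^4\le F_0-\rho+b\rho^2\le0.148\rho^4,\qquad F_0\ge0.53\rho .$$

The part $F_1$ is a trigonometric series in $\theta$ with zero mean. We bound its amplitudes order by order.

- At order four the amplitude is $\frac5{64}\rho^4\big|\sum_n\cos(4\arg n)/|n|^3\big|$. The shells $|n|^2\le5$ contribute $2.886$ to this sum and $6.630$ to $Z(3)$, so its modulus is below $5.29$.
- At order six the amplitude is at most $\frac7{256}Z(5)\rho^6$.
- At even order $m\ge8$, we have $\sum_{j+k=m}|c_jc_k|=4|c_m|<0.0524$.

The amplitudes thus sum to at most

$$\Big[\tfrac5{64}(5.29)+Z(5)\big(\tfrac7{1024}+\tfrac{0.0524}{12}\big)\Big]\rho^4<0.48\rho^4 .$$

Hence $F\ge0.47\rho$ on the disk $\rho\le1/2$. By monotonicity, $E_q\ge9.27$ outside the disk. In particular, $E_q\ge2|q|$ on the whole zone, so Riemann sums of $1/E_q$ over $q\ne0$ converge to the integral.

**The disk.** We use the identity $1/F=1/F_0-F_1/F_0^2+F_1^2/(F_0^2F)$. The angular mean of $F_1^2$ is at most $(0.48\rho^4)^2/2$, so the mean of $1/F$ is at most $1/F_0+0.873\rho^5$. Also,

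$$\frac\rho{F_0}\le\frac1{1-b\rho}-\frac{0.141\rho^3}{1.035(1-b\rho)^2}.$$

The two elementary integrals are $\int_0^{1/2}(1-b\rho)^{-1}d\rho<0.68562$ and $\int_0^{1/2}\rho^3(1-b\rho)^{-2}d\rho>0.0439$. It follows that

$$\int_{\rm disk}\frac{d^2p}{E_q}\le\frac1{2\pi}\Big[0.68562-\frac{0.141\cdot0.0439}{1.035}+\frac{0.873}{896}\Big]<0.10833 .$$

**The corners.** The rest of the zone has area $1-\pi/4$. Since $E_q$ has zone average $\varepsilon_0$,

$$\int_{\rm corners}E_q\,d^2p\ge\varepsilon_0-8\pi^3\Big[\frac1{24}-\frac b{64}+\frac{0.148}{384}\Big]>2.381 .$$

Bounding $1/E$ by its chord on $[9.27,11.68]$ gives

$$\int_{\rm corners}\frac{d^2p}{E_q}\le\frac{(1-\pi/4)\,20.95-2.381}{9.27\cdot11.68}<0.01954 .$$

The total is below $0.12787$, which completes the proof of Eq. (2).

## Appendix C: Switching inequalities

Divide $\beta$ into $M$ steps of length $\tau$, and regard up spins as particles. Define the matrix $a=\mathrm{diag}(e^{-\tau\delta_i})+\tau\mathcal J/2$.

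Let $\mathcal T$ be the operator whose element between two sets of occupied sites of equal size is the permanent of the corresponding submatrix of $a$. Its other elements are zero. Then $\mathcal T=1-\tau H+O(\tau^2)$, up to a constant shift of $H$.

The trace $\mathcal Z=\mathrm{Tr}\,\mathcal T^M$ is a sum over disjoint worldlines. Equivalently, it is the weighted sum over perfect matchings of the following bipartite graph.

- Each space-time point has one *row* vertex and one *column* vertex. They are joined by an edge of weight 1, which represents an empty point.
- Column $(j,s)$ is joined to row $(i,s+1)$ by an edge of weight $a_{ij}$. For $i\ne j$ we call this a hopping edge.

Let $\mathcal Z(x,y)$ be the sum over matchings that miss exactly row $x$ and column $y$, and put $G(x,y)=\mathcal Z(x,y)/\mathcal Z\ge0$. For $x\ne y$, the two defects insert $S^+$ at $x$ and $S^-$ at $y$. Since $H$ is real and conserves total $S^z$, as $M\to\infty$ we have

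$$\tau\sum_sG\big((i,0),(j,s)\big)\to2\chi_{ij},\qquad G\big((i,0),(j,0)\big)\to2C^{xx}_{ij}\quad(i\ne j).$$

**Equation (3).** Split each hopping edge into parallel edges of weights $\tau\mathcal J'_{ij}/2$ and $\tau\mathcal J''_{ij}/2$, and *mark* the second. Primes refer to the graph without marked edges.

Take a matching $\omega_1$ counted by $\mathcal Z(x,y)$ and a matching $\omega_2$ counted by $\mathcal Z'$. Starting at row $x$, follow edges of $\omega_2$ and $\omega_1$ alternately. This path is self-avoiding and ends at column $y$. There are two cases.

- If the path has no marked edge, exchange the two matchings along it. The result is counted by $\mathcal Z\mathcal Z'(x,y)$.
- Otherwise, its first marked edge $e$ lies in $\omega_1$ and leads from a column $c$ to a row $r$. Exchange the matchings between $x$ and $c$, and delete $e$. The result is counted by $\mathcal Z(r,y)\mathcal Z'(x,c)$.

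For given $e$, the operation is undone by following the alternating path from $x$ again, so it is injective. It preserves weights except for the weight $w_e$ of $e$. Therefore

$$G(x,y)\le G'(x,y)+\sum_{e=(c,r)\text{ marked}}w_e\,G'(x,c)\,G(r,y).\tag{C1}$$

Summing over the time of $y$ and letting $M\to\infty$ gives Eq. (3).

**Equation (5).** Mark all hopping edges. In zero field, $G'(x,c)$ equals $1/2$ if $x$ and $c$ lie on the same site, and vanishes otherwise. Equation (C1) at equal times is then Eq. (5).

**Equation (4).** Mark the hopping edges between $\Lambda$ and its complement, and now let $\omega_2$ be any perfect matching of the full graph. For $x$ in $\Lambda$ and $y$ outside, the path must contain a marked edge. Let $e=(c,r)$ be the first one.

- If $c$ is in $\Lambda$, then $e\in\omega_1$, and we proceed as before.
- If $r$ is in $\Lambda$, then $e\in\omega_2$. We exchange the matchings between $x$ and $r$, and delete $e$.

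In both cases the map is injective for given $e$, and its image is counted by $\mathcal Z(r,y)\mathcal Z(x,c)$. Hence $G(x,y)\le\sum_ew_eG(x,c)G(r,y)$, which gives Eq. (4).

## Appendix D: Phase boundary and entropy (FM case)

Set $J=1$, and write $[\,\cdot\,]$ for the average over the $N$ wave vectors. The Fourier transform of the periodized coupling is $\varepsilon_q-\varepsilon_0/L^3$. We omit this shift wherever $L\to\infty$ is taken.

### 1. Spectral inequalities

Write the energy per site as $-w$, where

$$w=u+\delta m,\qquad u=\sum_jv_{0j}C^{xx}_{0j}=[\varepsilon g],$$

and $m$ is the staggered $z$ magnetization per site, counted against the field. The double commutator of the Fourier mode $S^x_q$ is

$$d(q)=\langle[S^x_{-q},[H,S^x_q]]\rangle=w-\sum_jv_{0j}\cos(q\cdot r_j)\langle S^z_0S^z_j\rangle .$$

It is bounded uniformly in $L$, and it satisfies $[d]=w$ and $[\varepsilon d]\le D+o(1)$.

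The spectral representation gives a positive measure $\mu_q$ with

$$\hat\chi=\int d\mu_q,\qquad d=\int\omega^2d\mu_q,\qquad g=\int\frac\omega2\coth\frac{\beta\omega}2\,d\mu_q .$$

The last weight equals $T+2T\sum_{n\ge1}\omega^2/(\omega^2+4\pi^2n^2T^2)$, which is increasing and concave in $\omega^2$. Its tangents at $\omega=\Delta$ and $\omega=0$ give the Falk-Bruch-type bounds [9,13]

$$g\le A\hat\chi+Bd,\qquad T\hat\chi\le g\le T\hat\chi+\frac{\beta d}{12}.\tag{D1}$$

At $q=0$, these show that a paramagnet is not ordered. The definition of $\Delta$ implies $A+B\Delta^2=1/(4W)$. The inequality $\tanh x\le x$ implies $B\le W/2$.

### 2. Ordered region

Suppose that $m_\perp^2\to0$ along a sequence of sizes. Pass to a subsequence on which $u$ and $m$ converge. The mode $q=0$ then drops out of all averages of $g$, and we obtain three constraints.

First, $[g]=1/4$ and Eqs. (2) and (D1) give $1/4\le AW+Bw$. This is equivalent to

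$$w\ge w_*\equiv W\Delta^2.\tag{D2}$$

Second, average Eq. (D1) with the positive weight $\varepsilon_q+3$. This gives $u+3/4\le A(\kappa+3W)+B(D+3w)$, or

$$u\le\kappa A+DB+3B(w-w_*).\tag{D3}$$

Third, let $K=(\pi,\pi)$. The expectation of the commutator of $S^x_{-q}$ and $S^y_{q+K}$ has modulus $|m|$. The Cauchy-Schwarz inequality for the Duhamel product (Bogoliubov's inequality [13]) gives $m^2\le\hat\chi(q)\,d(q+K)$. By Eq. (2), $d(q+K)\ge m^2E_q$. Averaging over $q$ yields

$$w\ge\varepsilon_0m^2.\tag{D4}$$

Since $w=u+\delta m$, Eqs. (D3) and (D4) imply

$$f(w)\equiv w-\delta\sqrt{w/\varepsilon_0}-3B(w-w_*)\le\kappa A+DB .$$

Now let $\delta<\delta_-(T)$. By Eq. (6), $f(w_*)>\kappa A+DB>0$. This forces $\delta<\sqrt{\varepsilon_0w_*}$, so $f'>\frac12-3B>0$ for $w\ge w_*$. The last display then contradicts Eq. (D2), and the system must be ordered.

At $T=0$ one has $\Delta=3.90625$, $A=\Delta/4$ and $B=0.064$, which gives $\delta_-(0)>3.711$.

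For $\delta=0$ and $T>0$, the assumption $m_\perp^2\to0$ also gives $X_L/N\to0$, by Eq. (D1). Equations (5) and (2) then yield

$$w=u\le\tfrac14[\varepsilon^2\hat\chi]\le\tfrac14\int\frac{d^2q}{(2\pi)^2}\frac{(\varepsilon_0-E_q)^2}{E_q}\le\frac{\varepsilon_0\kappa}4<0.353 .\tag{D5}$$

For $T\le1.829$ we have $\Delta>1.661$, because $\tanh(1.661/3.658)>0.42523>2W\cdot1.661$. Hence $w_*>0.3531$, and Eq. (D5) contradicts Eq. (D2). This proves Theorem 1(a).

### 3. Paramagnetic region

Suppose that all rows of $\chi'$ sum to $X'$, and that the rows of $\mathcal J''$ sum to at most $\sigma$. Summing Eq. (3) over $j$ gives

$$1/X_L\ge1/X'-\sigma.\tag{D6}$$

The choice $\mathcal J'=0$ proves the mean-field criterion.

For $T=0$, let $\mathcal J'$ consist of unit couplings on a covering by nearest-neighbor pairs. One pair has ground-state energy $-\Omega$, with $\Omega=\sqrt{\delta^2+1/4}$. Its two fully polarized states have energy zero. This gives

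$$X'=\frac1{2\Omega}\Big(1+\frac1{2\Omega}\Big),\qquad\sigma=\varepsilon_0-1 .$$

For $\delta\ge4.44$ we find $\sigma X'<0.9997$, so $X$ is finite.

For $\delta=0$ we use two published results.

- For spin 1/2 with nonnegative $xx$ and $yy$ couplings, $C^{xx}_{ij}$ is nonincreasing in each $yy$ coupling [20]. Hence $4C^{xx}_{ij}$ is at most the correlation of the Ising model with dimensionless couplings $\beta v/4$.
- That Ising correlation is at most the sum over self-avoiding walks from $i$ to $j$, with step weights $t_r=\tanh(\beta v_r/4)$ [21].

Put $s=\sum_rt_r/(1+t_r)=\frac12\sum_r(1-e^{-\beta v_r/2})$. If $s<1$, then

$$\sum_{r'\ne-r}\frac{t_{r'}}{1+t_{r'}}\le\frac s{1+t_r}.$$

By induction, the non-backtracking walks of $n$ steps have total weight at most $2s^n$. Thus $X\le\beta\limsup_Lg(0)$ is finite.

Periodization only decreases $s$, because $1-e^{-x}$ is subadditive. With $y=\beta/2$,

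$$2s\le Z(3)y-\tfrac12Z(6)y^2+\tfrac16Z(6)y^3 .$$

At $T=2.14$ the right side is below $1.994$, and $s$ decreases with $T$. This proves Theorem 1(b).

### 4. Entropy

At $\delta=0$, every term in the power series of $\mathcal Z=\mathrm{Tr}\,e^{-\beta H}$ is nonnegative in the $S^z$ basis. Keep only the products in which the bonds used are mutually disjoint and each occurs twice. This gives $\mathcal Z\ge2^N\Xi(1)$. Here $\Xi(t)$ is the monomer-dimer partition function with bond weights $t\beta^2v_{ij}^2/16$.

Let $\zeta=\beta^2\sum_jv_{0j}^2/16$, which tends to $\beta^2Z(6)/16$. Removing one site lowers $\Xi$ by a factor of at most $1+t\zeta$. Hence

$$\partial_t\ln\Xi\ge\frac{N\zeta}{2(1+t\zeta)^2},\qquad\ln\Xi(1)\ge\frac{N\zeta}{2(1+\zeta)} .$$

If the system is not ordered, then $T>1.829$ and Eq. (D5) holds along a sequence of sizes. On that sequence,

$$\frac SN=\frac{\ln\mathcal Z}N-\beta w\ge\ln2+\frac\zeta{2(1+\zeta)}-0.353\beta-o(1).$$

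The right side decreases with $\beta$ for $\beta<1$. At $\beta=1/1.829$ it exceeds $0.6931+0.0400-0.19301>0.54$. This proves Theorem 1(c).

## Appendix E: Critical behavior (FM case)

**Divergence of $X$.** For $J<J_2$, Eq. (D6) gives $1/X(J)\le1/X(J_2)+\varepsilon_0(J_2-J)$, where the argument now denotes the coupling. Let $J_2$ approach $J_c$ through values at which $X=\infty$. This proves the last inequality of Eq. (7).

**Upper bound.** The bound $X(R)\le X$ follows from $\chi_{ij}\ge0$. Next, $X(R)$ is the average of $\hat\chi(q)$ against the Fejér kernel, which is nonnegative, has mean 1 and is at most $R^2$. The zero mode drops out because $X<\infty$. Use $\hat\chi(q)\le1/(2J|q|)$ and split the integral at $|q|=1/R$. This gives

$$JX(R)\le\frac R{4\pi}+\frac R2\le R .$$

**Lower bound.** In this paragraph $|k|$ is the maximum norm of a site $k$, and $C_2,C_3,\dots$ are absolute constants. Let $Y(n)=\sum_{|k|\le n}\chi_{0k}$. The weights of $\chi_{0k}$ in $X(R)$ are at least $1/4$ for $|k|\le R/2$. Therefore

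$$Y(n)\le4X(R)\quad\text{for }R\ge2n,\qquad Y(n)\le8n/J.\tag{E1}$$

Apply Eq. (4) to the box $\Lambda=\{|k|\le n\}$ with $i=0$, and sum over $j\notin\Lambda$. This gives

$$X-Y(n)\le X\,J\sum_k\chi_{0k}\,b_n(k),\tag{E2}$$

where $b_n(k)$ is the sum of $v_{kl}$ over all $l$ on the opposite side of the boundary from $k$. The limit $L\to\infty$ is justified because $\chi_{0k}$ is bounded and $b_n$ converges in $\ell^1$.

We have $b_n(k)\le C_2/(1+||k|-n|)$ for all $k$, and $b_n(k)\le C_2n^2/|k|^3$ for $|k|\ge2n$.

Let $\ell\ge2$ be an integer, and suppose that $Y(2\ell)\le X/2$. Then the coefficient of $X$ on the right of Eq. (E2) is at least $1/2$ for all $n\le2\ell$. Averaging over $\ell<n\le2\ell$ gives, for any integer $\lambda\ge4$,

$$\frac12\le C_3J\,\frac{\ln\ell}\ell\,Y(\lambda\ell)+C_3J\ell^2\sum_{|k|>\lambda\ell}\frac{\chi_{0k}}{|k|^3}.$$

Split the last sum into dyadic shells and use Eq. (E1). The last term is then at most $C_4/\lambda^2$. Fix $\lambda$ so that this is at most $1/4$. Whether or not $Y(2\ell)\le X/2$, we conclude that

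$$Y(\lambda\ell)\ge\min\Big\{\frac X2,\frac\ell{4C_3J\ln\ell}\Big\}.$$

For $R\ge R_0=4\lambda$, take $\ell=\lfloor R/2\lambda\rfloor$ and apply Eq. (E1). This proves Theorem 2.

## Appendix F: Absence of order (AFM case)

Define

$$M_k=\sum_ja_je^{-ik\cdot r_j}S^+_j,\qquad P(k)=\langle M_kM_k^\dagger\rangle .$$

The left side of Eq. (8) is $\mu=P(0)/N^2\le1$. We apply Bogoliubov's inequality [6],

$$|\langle[Q,O]\rangle|^2\le\tfrac\beta2\langle OO^\dagger+O^\dagger O\rangle\,\langle[Q^\dagger,[H,Q]]\rangle,$$

to $O=M_kM_0^\dagger$. Both $O$ and $Q$ conserve total $S^z$, so the argument also applies within a sector.

The commutator is $[Q,O]=M_0M_0^\dagger-M_kM_k^\dagger$. The bounds $\|M_k\|\le N$ and $\|[M_k,M_{k'}^\dagger]\|\le N$ give

$$\langle OO^\dagger\rangle\le N^2P(k),\qquad\langle O^\dagger O\rangle\le2N^2\big(P(k)+N\big)+2N^2 .$$

Together with Eq. (11), this yields

$$\big(P(0)-P(k)\big)^2\le2C_1\beta|J|\,k^2N^3\big(P(k)+N\big).\tag{F1}$$

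Let $N^{-1/2}\le|k|\le1$. If $P(k)\ge P(0)/2$, then $P(k)\ge\mu^2N/(2k^2)$. Otherwise the left side of Eq. (F1) is at least $\mu^2N^4/4$. In both cases,

$$P(k)+N\ge\frac{\mu^2N}{(2+8C_1\beta|J|)\,k^2}.\tag{F2}$$

On the other hand, $P\ge0$ and Eq. (9) give

$$\int_{|k|\le1}P(k)\,d^2k\le e\int e^{-|k|}P(k)\,d^2k=2\pi e\sum_{i,j}a_i\bar a_j\tilde v_{ij}\Gamma_{ij}\le C_5N .$$

Integrating Eq. (F2) over the annulus, we find $\pi\mu^2\ln N\le(C_5+\pi)(2+8C_1\beta|J|)$. This is Eq. (8).

Finally, choose $a_i=\Gamma_{li}$ in Eq. (8) and sum over $l$. The result is

$$\mathrm{tr}\,\Gamma^3\le CN^3\sqrt{(1+\beta|J|)/\ln N},$$

so the largest eigenvalue of $\Gamma$ is $o(N)$. This proves Theorem 3.
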